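\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Plane waves and compressed plates]{On plane waves and clamped plates under large compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof in a few lines of the theorem of Antunes, Buoso and Freitas on the eigenvalues of a clamped plate whose compression $\alpha$ tends to infinity. It uses only the min-max principle and one plane wave, and shows that every eigenvalue, and not just the first, equals $-\alpha^2/4+\bo(\alpha)$. We then show that this remainder is of the right order, and determine its coefficient for convex domains.
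\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a nonempty bounded open set. The vibrations of a clamped plate of shape $\Omega$ under a compression $\alpha>0$ are modelled by
\begin{equation}\label{plate}
\left\{\begin{array}{ll}
\Delta^2u+\alpha\Delta u=\lambda u, & \text{in }\Omega,\\[1mm]
u=\dfrac{\partial u}{\partial \nu}=0, & \text{on }\partial \Omega.
\end{array}\right.
\end{equation}
We understand this problem weakly in $H^2_0(\Omega)$, so that no regularity of the boundary is needed. Its spectrum is discrete, and we write
\[
\lambda_1(\Omega,\alpha)\le\lambda_2(\Omega,\alpha)\le\dots
\]
for the eigenvalues, repeated according to multiplicity.

The limit $\lambda_1/\alpha^2\to-1/4$ as $\alpha\to+\infty$ follows from the work of Kawohl, Levine and Velte~\cite{klv} on a plate in an elastic medium, as explained in~\cite{abf}. Antunes, Buoso and Freitas~\cite[Theorem~1.1]{abf} went on to prove that
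\begin{equation}\label{known}
\lambda_k(\Omega,\alpha)=-\frac{\alpha^2}{4}+\so(\alpha^2)\quad\text{for every }k,
\qquad
\lambda_1(\Omega,\alpha)=-\frac{\alpha^2}{4}+\bo(\alpha).
\end{equation}
Their proof, the only one we know of, starts from the ball. They separate variables, describe all analytic eigenvalue branches through pairs of eigenvalues of the Robin Laplacian, and expand these branches using the asymptotics of the zeros of Bessel functions. A general domain is then compared with an inscribed and a circumscribed ball.

Our purpose is to show that all of these steps may be omitted. We obtain the following statement, which contains both parts of~\eqref{known}.

\begin{theorem}[Asymptotic behaviour of all eigenvalues]\label{main}
For every positive integer $k$ there is a constant $C=C(\Omega,k)$ such that
\[
0\le\lambda_k(\Omega,\alpha)+\frac{\alpha^2}{4}\le C(1+\alpha)\qquad\text{for all }\alpha>0.
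\]
In particular, $\lambda_k(\Omega,\alpha)=-\alpha^2/4+\bo(\alpha)$ as $\alpha\to+\infty$.
\end{theorem}

The proof consists in completing a square and multiplying a fixed space of test functions by a plane wave annihilated by $\Delta+\alpha/2$. Both devices are standard. The square is completed in~\cite{abf}, where it gives the lower bound, and for plates under tension in~\cite{fl}. Plane waves with a cut-off are the usual Weyl sequences for the Laplacian. They were used to bound sums of eigenvalues by Kr\"oger~\cite{kroger} and, for the clamped plate with $\alpha=0$, by Cheng and Wei~\cite{cw}, where a form of identity~\eqref{wave} below appears. What we add is the observation that together they give~\eqref{known} directly. We have not compared our argument with the proof in~\cite{klv}, so there may be some overlap when $k=1$.

The same test functions also detect the next term. Let $D$ be the diameter of $\Omega$, and let $\ell$ be the supremum of the lengths of the segments contained in $\Omega$.

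\begin{theorem}[Second term in the asymptotics]\label{second}
For every positive integer $k$,
\[
\frac{2\pi^2}{D^2}
\le\liminf_{\alpha\to+\infty}\frac{\lambda_k(\Omega,\alpha)+\alpha^2/4}{\alpha}
\le\limsup_{\alpha\to+\infty}\frac{\lambda_k(\Omega,\alpha)+\alpha^2/4}{\alpha}
\le\frac{2\pi^2}{\ell^2}.
\]
If $\Omega$ is convex, then $\ell=D$ and hence, as $\alpha\to+\infty$,
\[
\lambda_k(\Omega,\alpha)=-\frac{\alpha^2}{4}+\frac{2\pi^2}{D^2}\,\alpha+\so(\alpha).
\]
\end{theorem}

For a ball of radius $R$ this is the coefficient $\pi^2/(2R^2)$ found in~\cite{abf}. For a general domain it improves the bounds for $\lambda_1$ given there in terms of the circumradius and the inradius. The length of the longest ray plays a similar role in the resolvent estimates of Galkowski, Spence and Wunsch~\cite{gsw}, which are proved with semiclassical defect measures.

Sections~\ref{sec:form} and~\ref{sec:waves} contain the whole proof of Theorem~\ref{main}. Theorem~\ref{second}, which is not needed for it, is proved in Section~\ref{sec:second} and applied to extremal domains in Section~\ref{sec:extremal}.

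\section{Formulation of the problem}\label{sec:form}

We write $\|\cdot\|$ for the $L^2$ norm. Functions are complex-valued and dimensions are taken over $\mathbb C$. Since~\eqref{plate} has real coefficients, this changes neither the eigenvalues nor their multiplicities. The min-max principle reads
\[
\lambda_k(\Omega,\alpha)=\min_{\substack{V\subset H_0^2(\Omega)\\ \dim V=k}}\ \max_{0\neq u\in V}
\frac{\|\Delta u\|^2-\alpha\|\nabla u\|^2}{\|u\|^2}.
\]
Set $\kappa=\sqrt{\alpha/2}$. For $u\in H^2_0(\Omega)$ we have $\int_\Omega\bar u\,\Delta u=-\|\nabla u\|^2$, so that
\[
\|\Delta u+\kappa^2u\|^2=\|\Delta u\|^2-\alpha\|\nabla u\|^2+\frac{\alpha^2}{4}\|u\|^2.
\]
Therefore
\begin{equation}\label{square}
\lambda_k(\Omega,\alpha)+\frac{\alpha^2}{4}=\mu_k^2,
\qquad\text{where}\quad
\mu_k=\min_{\substack{V\subset H_0^2(\Omega)\\ \dim V=k}}\ \max_{0\neq u\in V}
\frac{\|\Delta u+\kappa^2u\|}{\|u\|}.
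\end{equation}

\section{Connection to plane waves}\label{sec:waves}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is contained in~\eqref{square}. For the upper bound, fix any $k$-dimensional subspace $W\subset H^2_0(\Omega)$. As $W$ is finite-dimensional, there are constants $A$ and $B$, independent of $\alpha$, such that
\[
\|\Delta\phi\|\le A\|\phi\|\quad\text{and}\quad\|\partial_1\phi\|\le B\|\phi\|\qquad\text{for all }\phi\in W.
\]
The functions $u=e^{i\kappa x_1}\phi$ with $\phi\in W$ form a $k$-dimensional subspace of $H^2_0(\Omega)$. They satisfy $\|u\|=\|\phi\|$ and
\begin{equation}\label{wave}
\Delta u+\kappa^2u=e^{i\kappa x_1}\left(\Delta\phi+2i\kappa\,\partial_1\phi\right).
\end{equation}
Taking this subspace as $V$ in~\eqref{square} gives
\begin{equation}\label{upper}
\mu_k\le A+2\kappa B,
\end{equation}
and so $\lambda_k(\Omega,\alpha)+\alpha^2/4=\mu_k^2\le 2A^2+4B^2\alpha$.
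\end{proof}

\begin{remark}
The constants can be made explicit. Let $\Gamma_k=\lambda_k(\Omega,0)$, and let $W$ be spanned by the first $k$ eigenfunctions for $\alpha=0$. We may then take $A=\Gamma_k^{1/2}$ and, since $\|\nabla\phi\|^2\le\|\phi\|\,\|\Delta\phi\|$, also $B=\Gamma_k^{1/4}$. Thus~\eqref{upper} yields
\[
\lambda_k(\Omega,\alpha)\le-\frac{\alpha^2}{4}+\left(\Gamma_k^{1/2}+\sqrt{2\alpha}\,\Gamma_k^{1/4}\right)^2\qquad\text{for all }\alpha>0.
\]
\end{remark}

\begin{remark}
Theorem~\ref{main} and its proof hold unchanged for the Navier problem on a smooth domain, since~\eqref{square} remains valid with $H^2(\Omega)\cap H^1_0(\Omega)$ in place of $H^2_0(\Omega)$.
\end{remark}

\section{The second term}\label{sec:second}

The upper bound in Theorem~\ref{second} only requires a good choice of $W$. For the lower bound we borrow two classical tools from the theory of the wave equation. These are the Radon transform, which reduces odd dimensions to dimension one (see~\cite{helgason}), and Hadamard's method of descent, which reduces even dimensions to odd ones.

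\begin{lemma}\label{odd}
Let $m\ge1$ be odd, let $\kappa,d>0$, and put $n=\lceil\kappa d/\pi\rceil$. If the support of $u\in C_c^\infty(\R^m)$ has diameter at most $d$, then
\[
\|\Delta u+\kappa^2u\|\ge\frac{2n-1}{n^2}\,\kappa^2\,\|u\|.
\]
\end{lemma}

\begin{proof}
Suppose first that $m=1$. After a translation, $u$ is supported in $[0,L]$, where $L=n\pi/\kappa\ge d$. The functions $e^{ip\pi t/L}$, with $p$ running over the integers such that $p-n$ is odd, form an orthogonal basis of $L^2(0,L)$. Integrating by parts twice, we see that the $p$-th coefficient of $u''+\kappa^2u$ is that of $u$ multiplied by
\[
\kappa^2-\frac{p^2\pi^2}{L^2}=\frac{n^2-p^2}{n^2}\,\kappa^2.
\]
Since $|p|\ne n$, we have $|n^2-p^2|\ge2n-1$, and the claim follows from Parseval's identity.

Now let $m=2q+1\ge3$. For a unit vector $\omega$ define
\[
T_\omega u(t)=\frac{d^q}{dt^q}\int_{\omega^\perp}u(t\omega+y)\,dy,\qquad t\in\R.
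\]
This function is smooth and supported in an interval of length at most $d$. With the convention $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, its Fourier transform is $(is)^q\hat u(s\omega)$. It follows that $T_\omega\Delta u=(T_\omega u)''$, and the case $m=1$ gives
\begin{equation}\label{slice}
\|T_\omega(\Delta u+\kappa^2u)\|\ge\frac{2n-1}{n^2}\,\kappa^2\,\|T_\omega u\|.
\end{equation}
By Plancherel's theorem and polar coordinates, every $v\in C_c^\infty(\R^m)$ satisfies
\[
\int_{S^{m-1}}\|T_\omega v\|^2\,d\omega
=\frac1{2\pi}\int_{S^{m-1}}\int_\R|s|^{m-1}|\hat v(s\omega)|^2\,ds\,d\omega
=2(2\pi)^{m-1}\|v\|^2.
\]
We conclude by squaring~\eqref{slice} and integrating over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By~\eqref{square} and $\alpha=2\kappa^2$, we have to show that
\[
\frac{2\pi}{D}\le\liminf_{\kappa\to\infty}\frac{\mu_k}{\kappa}
\qquad\text{and}\qquad
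\limsup_{\kappa\to\infty}\frac{\mu_k}{\kappa}\le\frac{2\pi}{\ell}.
\]

Let $0<l<\ell$. Since $\Omega$ is open and contains a closed segment of length $l$, after a rigid motion it contains a cylinder $(0,l)\times Q$, where $Q$ is a ball in $\R^{N-1}$. Fix a nonzero $f\in C_c^\infty(0,l)$ and a $k$-dimensional space $Z\subset C_c^\infty(Q)$, and let
\[
W=\{f(x_1)\psi(x_2,\dots,x_N):\psi\in Z\}.
\]
For this space we may take $B=\|f'\|/\|f\|$ in~\eqref{upper}, so that $\limsup\mu_k/\kappa\le2\|f'\|/\|f\|$. The infimum of $\|f'\|/\|f\|$ over all such $f$ is $\pi/l$, and letting $l\to\ell$ proves the upper bound.

For the lower bound fix $\varepsilon>0$, and put $d=D+\varepsilon$ and $n=\lceil\kappa d/\pi\rceil$. Let $u\in C_c^\infty(\Omega)$. If $N$ is odd, Lemma~\ref{odd} applies to $u$. If $N$ is even, fix $\eta\in C_c^\infty(0,\varepsilon)$ with $\|\eta\|=1$, and apply the lemma to $U(x,y)=u(x)\eta(y)$ on $\R^{N+1}$, noting that
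\[
\|U\|=\|u\|\qquad\text{and}\qquad
\|\Delta U+\kappa^2U\|\le\|\Delta u+\kappa^2u\|+\|\eta''\|\,\|u\|.
\]
In both cases the density of $C_c^\infty(\Omega)$ in $H^2_0(\Omega)$ gives
\[
\mu_k\ge\mu_1\ge\frac{2n-1}{n^2}\,\kappa^2-C_\varepsilon,
\]
with $C_\varepsilon$ independent of $\kappa$. Since $n/\kappa\to d/\pi$, we obtain $\liminf\mu_k/\kappa\ge2\pi/(D+\varepsilon)$, and it remains to let $\varepsilon\to0$.
\end{proof}

\begin{remark}
Even for a ball, the remainder $\so(\alpha)$ in Theorem~\ref{second} cannot be replaced by $\so(\sqrt\alpha)$. Let $\Omega$ be the unit ball of $\R^3$, and let $\sigma=2j\pi+\pi/2$ with $j$ a positive integer. Let $\delta\in(0,\pi)$ solve $\sigma\sin\delta=\delta$, and put $a=(\sigma+\delta)/2$ and $b=(\sigma-\delta)/2$. The nonzero radial function
\[
u=\frac{\sin b\,\sin(ar)-\sin a\,\sin(br)}{r}
\]
satisfies $(\Delta+a^2)(\Delta+b^2)u=0$. At $r=1$ we have $u=0$ and $2u_r=\delta\sin\sigma-\sigma\sin\delta=0$. Hence $-a^2b^2$ is an eigenvalue of~\eqref{plate} for $\alpha=a^2+b^2=(\sigma^2+\delta^2)/2$. As $j\to\infty$ we have $\delta=\pi-\pi/\sigma+\bo(\sigma^{-2})$, so along this sequence of values of $\alpha$
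\[
\lambda_1(\Omega,\alpha)+\frac{\alpha^2}{4}\le\frac{\sigma^2\delta^2}{4}
=\frac{\pi^2\alpha}{2}-\pi^2\sqrt{\frac{\alpha}{2}}+\bo(1).
\]
In particular, the three-term expansion of $\lambda_1$ for balls stated in Theorem~1.2 of the arXiv version of~\cite{abf} does not hold as $\alpha\to+\infty$ through all real values. It is computed there at special values of $\alpha$, which are sums of two eigenvalues of the Dirichlet Laplacian. This does not affect the validity of~\eqref{known}.
\end{remark}

\section{Extremal domains}\label{sec:extremal}

The numerical results in~\cite{abf} indicate that the disk ceases to minimize $\lambda_1$ among domains of the same area once $\alpha$ is large. Theorem~\ref{second} shows that this happens to every fixed domain, for every eigenvalue and in every dimension $N\ge2$.

\begin{corollary}
Let $\Omega$ be a bounded domain and $k$ a positive integer. There is an ellipsoid $E$ with $|E|=|\Omega|$ such that $\lambda_k(E,\alpha)<\lambda_k(\Omega,\alpha)$ for all sufficiently large $\alpha$.
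\end{corollary}

\begin{proof}
Take an ellipsoid of volume $|\Omega|$ whose diameter is larger than that of $\Omega$, and apply Theorem~\ref{second} to both sets.
\end{proof}

\end{document}
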